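\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\var}{var}

\title[Varieties of Tropical Matrices and Plactic Monoids]{Separating the Varieties of Tropical Matrices \\ and Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semigroup identities, varieties, tropical matrices, plactic monoids}

\begin{document}

\begin{abstract}
For every $n$ we construct a two-letter semigroup identity which holds in the full tropical matrix semigroup $M_n(\T)$ and fails in the upper triangular semigroup $UT_{n+1}(\T)$. It follows that the varieties generated by the semigroups $M_n(\T)$ are pairwise distinct. We also prove that the plactic monoid $\Pb_n$ lies in the variety generated by $UT_m(\T)$ exactly when $m>\lfloor n^2/4\rfloor$. In particular, $\Pb_n$ and $UT_n(\T)$ generate different varieties for every $n\geq 4$.
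\end{abstract}

\maketitle

Tropical matrices of a fixed size, unlike matrices over an infinite field, always satisfy non-trivial semigroup identities. This was proved by Izhakian and Margolis \cite{IMar} in dimension 2, by Izhakian \cite{Tri} and Okni\'nski \cite{Okn} for the upper triangular semigroups $UT_n(\T)$, by Shitov \cite{Shitov} in dimension 3, and by Izhakian and Merlet \cite{IM} for all the full matrix semigroups $M_n(\T)$. It is then natural to ask whether the identities determine the dimension.

Aird \cite{Aird} proved that some identity of $UT_n(\T)$ fails in $UT_{n+1}(\T)$, confirming a conjecture of Johnson and Kambites \cite{JK}. In the same paper he separated $M_n(\T)$ from $M_{n+1}(\T)$ when $n=3$ and when $n+1$ is prime, and left the other dimensions open. If identities may use both semiring operations, then a form of the Amitsur--Levitzki identity holds in $M_n(\T)$ and fails in $UT_{n+1}(\T)$; see Jiao and Yue \cite{JY}. That identity involves addition, so it does not separate the semigroup varieties.

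Our main result, Theorem~\ref{main}, is that for every $n$ some two-letter semigroup identity holds in $M_n(\T)$ and fails in $UT_{n+1}(\T)$. This contains Aird's separation theorems for both triangular and full matrices, and settles all the remaining dimensions.

Our second result concerns the plactic monoid $\Pb_n$. Writing $\var S$ for the variety generated by $S$, Johnson and Kambites \cite[Sections 3 and 4]{JK} proved that
\begin{equation}\label{JKbounds}
\var UT_n(\T)\subseteq \var\Pb_n\subseteq \var UT_{\lfloor n^2/4\rfloor+1}(\T),
\end{equation}
and asked whether either inclusion is an equality for $n=4$. Aird showed that $UT_{n+1}(\T)\notin\var\Pb_n$, first for $n=4$ \cite{Aird} and then for all $n$ \cite{Aird2}. He left open whether the first inclusion is an equality for any $n\geq4$. We prove in Theorem~\ref{plactic} that the dimension on the right of \eqref{JKbounds} cannot be lowered for any $n$. Hence the first inclusion is strict for all $n\geq 4$.

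There are four sections. Section 1 fixes notation. In Section 2 we define the identity of the main theorem and falsify it in $UT_{n+1}(\T)$. In Section 3 we prove that it holds in $M_n(\T)$. Section 4 treats the plactic monoid and is independent of Sections 2 and 3. Our identities are very long, and we make no attempt to shorten them.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. The length of a word $w$ is $|w|$, and $|w|_a$ counts the occurrences of the letter $a$. If $w$ is a word over $\{a,b,c\}$, then $w[x,y,z]$ and $w(A,B,C)$ are the results of substituting words, respectively matrices, for its letters. An identity $u=v$ \emph{holds} in a semigroup $S$ if $u$ and $v$ agree under every substitution in $S$. The class $\var S$ consists of the semigroups in which all identities of $S$ hold. The \emph{plactic monoid} $\Pb_n$ is generated by $[n]$ subject to $bca=bac$ for $a<b\leq c$ and $cab=acb$ for $a\leq b<c$.

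Matrices have entries in $\T=\mathbb{R}\cup\{-\infty\}$, may be rectangular, and are multiplied by the rule $(XY)_{ij}=\max_k(X_{ik}+Y_{kj})$. The $n$ by $n$ matrices form the semigroup $M_n(\T)$, and those with $-\infty$ below the diagonal form $UT_n(\T)$. Adding a row and column of $-\infty$ entries embeds each of these in its counterpart of dimension $n+1$.

A \emph{path across} a product $X_1\cdots X_l$ is a sequence of indices $\gamma_0,\dots,\gamma_l$, called \emph{nodes}. Its \emph{weight} is $\sum_k (X_k)_{\gamma_{k-1}\gamma_k}$. It \emph{moves} at $X_k$ if $\gamma_{k-1}\neq\gamma_k$, and otherwise uses a \emph{loop} there. The $(i,j)$ entry of the product is the greatest weight of a path from $i$ to $j$. A path of finite weight attaining this maximum is \emph{optimal}. Subpaths of optimal paths are optimal. A \emph{cycle} is a closed path with no other repetition of nodes.

An \emph{$m$-frame} of a matrix $X$ is a list of positions $(i_1,j_1),\dots,(i_m,j_m)$ with finite entries such that
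\[
\sum_h X_{i_hj_h}>\sum_h X_{i_hj_{\pi(h)}}
\]
for every permutation $\pi$ of $[m]$ other than the identity. Thus a frame is the optimal diagonal of a tropically nonsingular submatrix. Its rows are distinct, as are its columns, and each of its sublists is a frame. A \emph{bundle} across a product is a family of optimal paths whose pairs of endpoints form a frame of the product.

A matrix $X\in M_\rho(\T)$ is \emph{nonsingular} if it has a $\rho$-frame. This frame is then the graph of a unique permutation, the \emph{permutation of $X$}. We call $X$ \emph{straight} if it is nonsingular and its permutation is the identity. Equivalently, its diagonal is finite, and every cycle other than a loop weighs less than the sum of the diagonal entries at its nodes.

The \emph{factor rank} of $X$ is the least $r$ such that $X=FG$ for some $F$ with $r$ columns and some $G$. The factor rank of a product is at most that of any of its factors.

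\section{Upper Triangular Matrix Semigroups}

In this section and the next we fix $n\geq1$ and put
\[
N=4n\cdot n!,\qquad H=2n^2,\qquad K=n(H+1).
\]
Let $\sigma$ be the endomorphism of $\{a,b,c\}^*$ given by
\begin{align*}
\sigma(a)&=c^Nb^N\;a\;b^{N-1}c^Nb^N,\\
\sigma(b)&=c^Nb^N\;b\;b^{N-1}c^Nb^N,\\
\sigma(c)&=c^Nb^N\;c\;c^{N-1}b^{2N}.
\end{align*}
By induction there are words $p_k,q_k,q'_k\in\{b,c\}^*$, empty for $k=0$, such that
\begin{equation}\label{shape}
\begin{gathered}
\sigma^k(a)=p_kaq_k,\qquad \sigma^k(b)=p_kbq_k,\qquad \sigma^k(c)=p_kcq'_k,\\
p_{k+l}=\sigma^k(p_l)p_k.
\end{gathered}
\end{equation}
Set
\[
U=\sigma^K(b^Na^Nb),\qquad V=\sigma^K(a^Nb^Nb).
\]
For $j\in[n]$ let $\theta_j=2(n-j)+1$. Starting from $u_1=b^Na^N$ and $v_1=a^Nb^N$, define, for $1\leq j<n$,
\begin{gather*}
L_j=4n|u_j|,\qquad h_j=(ba^{\theta_j+1})^{L_j},\qquad z_j=b^{3|u_jh_j|},\\
u_{j+1}=U[u_jh_jz_j,\,v_jh_jz_j,\,u_jz_j],\qquad
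v_{j+1}=V[u_jh_jz_j,\,v_jh_jz_j,\,u_jz_j].
\end{gather*}
The words $u_j$ and $v_j$ are over $\{a,b\}$ and have equal length. Our identity is $u_n=v_n$.

For $w\in\{a,b\}^*$ put $\phi_j(w)=|w|_a-\theta_j|w|_b$. Let $\Phi(w)$ be the lexicographically greatest vector $(\phi_1(w_1),\dots,\phi_n(w_n))$ over all factorisations $w=w_0w_1\cdots w_n$, where factors may be empty. The next lemma uses a weighted form of the representation by non-decreasing subwords found in \cite{Cain,Cloak}.

\begin{lem}\label{lex}
If $u,v\in\{a,b\}^+$ and $\Phi(u)\neq\Phi(v)$, then $u=v$ fails in $UT_{n+1}(\T)$.
\end{lem}
\begin{proof}
For a positive integer $R$, let $\lambda_0=0$ and $\lambda_j=R^{n-j}\phi_j$ for $j\in[n]$. Define an upper triangular matrix $\psi(w)$, indexed by $0,\dots,n$, by
\[
\psi(w)_{ik}=\max\{\lambda_i(w_i)+\dots+\lambda_k(w_k): w=w_i\cdots w_k\}\qquad(i\leq k).
\]
Cutting a factorisation of $ww'$ at the end of $w$ shows that $\psi(ww')=\psi(w)\psi(w')$. If $R$ is large in terms of $u$ and $v$, then $\psi(w)_{0n}=\sum_jR^{n-j}\Phi(w)_j$ for $w\in\{u,v\}$, and these two numbers differ.
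\end{proof}

To compute $\Phi(w)$, we call $0,\dots,|w|$ the \emph{positions} of $w$, and write $w(s,t]$ for the factor between positions $s\leq t$. Every position is \emph{$1$-marked}. Consider the pairs $s\leq t$ with $s$ a $j$-marked position. The second members of those pairs which maximise $\phi_j(w(s,t])$ are the \emph{$(j+1)$-marked} positions. The last coordinate of $\Phi(w)$ is then the greatest value of $\phi_n$ on a suffix starting at an $n$-marked position.

For $1\leq j<n$, unwinding the recursion writes each of $u_n$ and $v_n$ as a product of the words
\[
u_jh_jz_j,\qquad v_jh_jz_j,\qquad u_jz_j,\qquad h_lz_l,\qquad z_l\qquad(j<l<n).
\]
We call the factors of this product \emph{$j$-blocks}. Blocks of the first kind, which occur in both words, are \emph{special}. The position at the end of $h_j$ in a special $j$-block is a \emph{$j$-summit}. The following facts are immediate from the definitions.
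\begin{enumerate}[(a)]
\item Every $\phi_i$ is negative on every non-empty suffix of a block.
\item On prefixes of $h_jz_j$, the maximum of $\phi_j$ is $L_j$, attained only at $h_j$.
\item If $l>j$, then $\phi_j\leq 0$ on all prefixes of $h_lz_l$ and of $z_l$.
\end{enumerate}

For $2\leq j\leq n$, let $\alpha_j$ and $\beta_j$ be the greatest values of $\phi_j$ on a suffix of $u_j$ and of $v_j$, respectively, which starts at a $(j-1)$-summit. Such a suffix consists of $z_{j-1}$ followed by whole $(j-1)$-blocks, so by (a) the last summit is the best. The last $a$ of $U$ is followed by $q_K\sigma^K(b)$, and the last $a$ of $V$ by $q_K\sigma^K(b)^{N+1}$. Using (a) again, we obtain
\begin{equation}\label{alphabeta}
\alpha_j>\beta_j.
\end{equation}

\begin{lem}\label{summit}
For $1\leq j<n$, the $(j+1)$-marked positions of $u_n$ and of $v_n$ are exactly their $j$-summits.
\end{lem}
\begin{proof}
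Let $j=1$. By (a), a factor maximising $\phi_1$ lies inside one $1$-block. In a special block $b^Na^Nh_1z_1$ the maximum is $N+L_1$, attained only by $a^Nh_1$. In any other block it is at most $\max(N,\theta_1+L_1)$, which is smaller. This proves the claim for $j=1$.

Let $j\geq2$. By induction the $j$-marked positions are the $(j-1)$-summits, and these lie in the initial factors $u_j$ and $v_j$ of $j$-blocks. Let $s$ be one of them, let $t\geq s$, and put $\ell=|u_jh_j|$. We estimate $\phi_j$ on the factor between $s$ and $t$.

If $t$ lies beyond the $j$-block containing $s$, then by (a) and (c) the value is at most $(\ell-3\ell)+\ell<0$. Suppose that $t$ lies in the same block as $s$. If that block is $u_jz_j$, or if $t$ lies in its initial factor $u_j$ or $v_j$, then the value is at most $|u_j|$. Otherwise (b) shows that the best value is $\beta_j+L_j$ in a block $v_jh_jz_j$, and is $\alpha_j+L_j$ in a special block, where it requires $t$ to be the summit. Since $\alpha_j\geq-2n|u_j|$, we have $\alpha_j+L_j>|u_j|$. The claim now follows from \eqref{alphabeta}.
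\end{proof}

\begin{thm}\label{fails}
The identity $u_n=v_n$ fails in $UT_{n+1}(\T)$.
\end{thm}
\begin{proof}
If $n=1$, then $\Phi(u_1)=N$ and $\Phi(v_1)=0$. If $n\geq2$, then by Lemma~\ref{summit} the last coordinates of $\Phi(u_n)$ and $\Phi(v_n)$ are $\alpha_n$ and $\beta_n$, which differ by \eqref{alphabeta}. In both cases Lemma~\ref{lex} applies.
\end{proof}

\section{Full Matrix Semigroups}

For matrices $X$ and $Y$ of the same size, write $X\preceq_mY$ if $X_{ij}\leq Y_{ij}$ for every position $(i,j)$ which belongs to an $m$-frame of $X$. Write $X\approx_mY$ if $X\preceq_mY$ and $Y\preceq_mX$. The relation $\approx_m$ is reflexive and symmetric, and $\approx_1$ is equality. We never use transitivity.

The construction of Izhakian and Merlet \cite{IM} is an induction on the dimension. We instead keep the dimension fixed and lower $m$: we show that the values of $u_j$ and $v_j$ in $M_n(\T)$ are related by $\approx_{n+1-j}$. We begin with some basic properties of frames. Part (iii) is essentially the known multiplicativity of nonsingular permanents, recalled in \cite{IM}.

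\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item The restriction of a bundle to a subproduct of consecutive factors is a bundle.
\item If $X\approx_mX'$ and $Y\approx_mY'$, then $XY\approx_mX'Y'$.
\item Suppose that a product of matrices in $M_\rho(\T)$ is nonsingular. Then so is every subproduct of consecutive factors, and the permutation of the product is the composite of those of the factors. If all the factors are straight, then the product is straight, its diagonal is the sum of their diagonals, and an optimal path across it moves at most $\rho-1$ times.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write the product as $X=PYS$, and let the $h$th path of the bundle pass through $i_h,k_h,l_h,j_h$. If $\sum_hY_{k_hl_{\pi(h)}}\geq\sum_hY_{k_hl_h}$, then
\[
\sum_hX_{i_hj_{\pi(h)}}\geq\sum_h\bigl(P_{i_hk_h}+Y_{k_hl_{\pi(h)}}+S_{l_{\pi(h)}j_{\pi(h)}}\bigr)\geq\sum_hX_{i_hj_h},
\]
so $\pi$ is the identity.

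(ii) Let $i,k,j$ be a path in a bundle of $m$ paths across $XY$. By (i), $(XY)_{ij}=X_{ik}+Y_{kj}\leq X'_{ik}+Y'_{kj}\leq(X'Y')_{ij}$. The other direction is symmetric.

(iii) Any optimal path whose endpoints belong to the $\rho$-frame of the product extends to a bundle of $\rho$ paths. By (i), every subproduct is nonsingular and the path follows the permutations of the factors. If the factors are straight, this shows that the only optimal closed paths across any subproduct are constant. So the diagonals add, and an optimal path never returns to a node which it has left.
\end{proof}

\begin{lem}\label{commute}
If $m\leq n$ and $X,Y\in M_m(\T)$, then $X^NY^N\approx_mY^NX^N$.
\end{lem}
\begin{proof}
Suppose that $X^NY^N$ has an $m$-frame. Since $m!$ divides $N$, Lemma~\ref{basic}(iii) shows that $X^N$, $Y^N$ and $X^NY^N$ are straight, and that
\[
(X^NY^N)_{ii}=(X^N)_{ii}+(Y^N)_{ii}\leq(Y^NX^N)_{ii}.
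\]
The other direction is symmetric.
\end{proof}

The next lemma is due to Izhakian and Merlet \cite{IM}, who obtain a much smaller exponent. We include a short version of their argument.

\begin{lem}\label{rank}
If $\rho\leq n$, $X\in M_\rho(\T)$ and $X^N$ has factor rank $\rho$, then $X$ is nonsingular.
\end{lem}
\begin{proof}
Put $q=n!$, $Y=X^q$ and $k=N/2=2nq$, and fix a node $s$. There are $i,j$ with $(X^N)_{ij}$ finite such that every optimal path from $i$ to $j$ is at $s$ at time $k$. Otherwise the index $s$ could be deleted from the factorisation $X^N=X^kX^k$.

Let $\gamma$ be such a path. Among the cycles of $X$ which meet $\gamma$, choose one, $\kappa$, of greatest mean weight, and let $e$ be its length. Split $\gamma$ in two at a node of $\kappa$. If either part has length at least $n^2$, then it contains a closed subpath whose length is a positive multiple of $e$. This subpath is a union of cycles meeting $\gamma$. We can therefore delete it and insert copies of $\kappa$ between the two parts, keeping the length and losing no weight. Repeating this gives an optimal path which runs round $\kappa$ from time $n^2$ to time $N-n^2$.

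As $e$ divides $q$, this path is at $s$ at all times $k+rq$ with $|r|\leq n$. Between consecutive such times it has weight $Y_{ss}$, which is therefore finite. Suppose that a cycle of $Y$ through $s$, of length $r\geq2$, has weight at least $rY_{ss}$. Using it between times $k-q$ and $k+(r-1)q$ gives an optimal path which is not at $s$ at time $k$, a contradiction. Since $s$ was arbitrary, $Y$ is straight. Hence $X$ is nonsingular by Lemma~\ref{basic}(iii).
\end{proof}

Call a triple $(A,B,C)$ in $M_\rho(\T)$ \emph{$m$-admissible} if
\[
A=QY,\qquad B=RY,\qquad C=QZ
\]
for some matrices $Q,R,Y,Z$, possibly rectangular, with $Q\approx_{m+1}R$. In that case $A\approx_{m+1}B$, and every triple of square matrices of the form $(GAS,GBS,GCS')$ is also $m$-admissible, by Lemma~\ref{basic}(ii).

We write $A_k,B_k,C_k$ for the values of $\sigma^k(a),\sigma^k(b),\sigma^k(c)$ at $(A,B,C)$. By \eqref{shape}, the triple $(A_k,B_k,C_k)$ is $m$-admissible whenever $(A,B,C)$ is. Admissibility lets us bound the entries of $A$ in terms of $B$ and $C$, in the manner of Cramer's rule.

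\begin{lem}\label{cramer}
Let $(A,B,C)$ be $m$-admissible with $C$ straight, and let $\Omega$ be a set of at least $m+1$ nodes. If $t\in\Omega$ and $A_{tt'}$ is finite, then there are $k\geq0$ and distinct nodes $s_0=t,s_1,\dots,s_k$ in $\Omega$ such that
\[
A_{tt'}\leq\sum_{i=1}^k(C_{s_{i-1}s_i}-C_{s_is_i})+B_{s_kt'}.
\]
\end{lem}
\begin{proof}
Consider the sequences $s_0=t,s_1,\dots,s_k$ in $\Omega$ whose consecutive terms differ. Give each the score $\sum_{i=1}^k(C_{s_{i-1}s_i}-C_{s_is_i})+A_{s_kt'}$. As $C$ is straight, deleting a cycle strictly increases a finite score. So there is a greatest score, it is at least $A_{tt'}$, and only sequences without repetition attain it. Take a longest such sequence, and put $s=s_k$.

In the block matrix $(A\mid C)$, take the position $(s,t')$ of $A$ together with the positions $(x,x)$ of $C$ for $x\in\Omega\setminus\{s\}$. We claim that these form a frame. It is enough to show that permuting their columns along a non-trivial cycle loses weight. For a cycle avoiding $s$ this holds because $C$ is straight. For a cycle $s,x_1,\dots,x_r,s$, failure would mean that
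\[
C_{sx_1}+\dots+C_{x_{r-1}x_r}+A_{x_rt'}\geq A_{st'}+\sum_{i=1}^rC_{x_ix_i}.
\]
Appending $x_1,\dots,x_r$ would then give a longer sequence of greatest score. This proves the claim.

Now $(A\mid C)=Q(Y\mid Z)\approx_{m+1}R(Y\mid Z)=(B\mid RZ)$. As $|\Omega|\geq m+1$, we get $A_{st'}\leq B_{st'}$, and the result follows.
\end{proof}

\begin{lem}\label{core}
Let $m<\rho\leq n$ and let $(A,B,C)$ be $m$-admissible in $M_\rho(\T)$. Suppose that $B$ and $C$ are straight with the same diagonal, and that $B_1$ is nonsingular.
\begin{enumerate}[(i)]
\item The matrices $A$ and $B$ have the same diagonal.
\item Let $X\in\{A,B\}$, and consider a bundle of $m$ paths across the product of $5N$ factors
\[
X_1=C^NB^N\,X\,B^{N-1}C^NB^N.
\]
Suppose that no path moves except at the central factor $X$, and that some path does move. Then one of the moving paths can be replaced by an optimal path, with the same endpoints, which does not move at the central factor.
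\end{enumerate}
\end{lem}
\begin{proof}
Put $\lambda_x=B_{xx}=C_{xx}$. For $Y\in\{A,B,C\}$ let $\tilde Y_{xy}=Y_{xy}-\lambda_y$, and let $D$ be the entrywise maximum of $\tilde B$ and $\tilde C$. Since $B$ is straight and $B\preceq_{m+1}A$, we have $\tilde X_{xx}\geq0$ for both choices of $X$. Define
\[
W_{xy}=(X_1)_{xy}-2N\lambda_x-3N\lambda_y.
\]
Then $W$ and $X_1$ have the same frames. The contribution to $W_{xy}$ of a path $\gamma$ from $x$ to $y$ is the sum of the entries of $\tilde A,\tilde B,\tilde C$ along it, plus
\begin{equation}\label{drift}
\sum_{k=1}^{2N}(\lambda_{\gamma_k}-\lambda_x)+\sum_{k=2N+1}^{5N}(\lambda_{\gamma_k}-\lambda_y).
\end{equation}
In particular, a path which does not move outside the central factor contributes $\tilde X_{xy}$.

A \emph{route} is a sequence of nodes $s_0,\dots,s_r$ with $1\leq r\leq n$. Its \emph{value} is
\[
\tilde C_{s_0s_1}+\dots+\tilde C_{s_{r-2}s_{r-1}}+D_{s_{r-1}s_r}.
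\]
It is \emph{good} if the minimum of $\lambda$ over its nodes is attained at an endpoint. Take a good route from $x$ to $y$. If the minimum is attained at $x$, follow the route within the initial factor $C^NB^N$. Otherwise follow it within the final factor $C^NB^N$. Use loops at all other factors. Every term of \eqref{drift} is then non-negative, so:
\begin{quote}
$(*)$ For each good route from $x$ to $y$, some path which does not move at the central factor contributes at least the value of the route to $W_{xy}$.
\end{quote}

(i) Take $X=B$. Then $W$ is straight with zero diagonal, by Lemma~\ref{basic}(iii). Routes with $r=1$ are good, so $D\leq W$ entrywise. Hence every closed path has weight at most $0$ in $D$. By Lemma~\ref{cramer} with $\Omega=[\rho]$, each finite entry $\tilde A_{xy}$ is at most the weight in $D$ of some path from $x$ to $y$. So closed paths have weight at most $0$ in $\tilde A$, as well as in $\tilde B$. In particular $\tilde A_{xx}=0$.

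(ii) Let $I$ and $J$ be the sets of initial and final nodes of the bundle. A path of the bundle from $x$ to $y$ has $W_{xy}=\tilde X_{xy}$. If $I=J$, then the bundle induces a non-trivial permutation of $I$. By the previous paragraph its total weight in $W$ is at most $0\leq\sum_{x\in I}W_{xx}$, contrary to the definition of a frame. So $\Omega=I\cup J$ has at least $m+1$ elements.

Let $\mu$ be the least value of $\lambda$ at an endpoint of a moving path. Choose a moving path, from $t$ to $t'$, with $\min(\lambda_t,\lambda_{t'})=\mu$. There is a route $t=s_0,\dots,s_k,t'$ of value at least $\tilde X_{tt'}=W_{tt'}$ in which $s_0,\dots,s_k$ are distinct elements of $\Omega$. For $X=A$ this is Lemma~\ref{cramer}, and for $X=B$ we take $k=0$.

Let $z_1,\dots,z_e$ be, in order, the nodes of this route at which $\lambda<\mu$. They are distinct elements of $\Omega$, and none is an endpoint of a moving path. So each is the node of a constant path of the bundle, and $W_{z_iz_i}=0$. Suppose that $e\geq1$. Cutting at $z_1,\dots,z_e$ divides the route into good routes, so $(*)$ gives
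\[
W_{tz_1}+W_{z_1z_2}+\dots+W_{z_et'}\geq W_{tt'}+\sum_{i=1}^eW_{z_iz_i}.
\]
This again contradicts the definition of a frame. Hence $e=0$, the whole route is good, and $(*)$ supplies the required path.
\end{proof}

\begin{lem}\label{stable}
Let $m<\rho\leq n$ and let $(A,B,C)$ be $m$-admissible in $M_\rho(\T)$. If $B_H$ is nonsingular, then $A_H\approx_mB_H$.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}(iii), $B_i$ and $C_i$ are nonsingular for all $i<H$. For $1\leq i<H$, each of them is a product of three copies of $B_{i-1}^N$ and two copies of $C_{i-1}^N$, and these powers are straight because $\rho!$ divides $N$. So $B_i$ and $C_i$ are straight with the same diagonal, and Lemma~\ref{core} applies to $(A_i,B_i,C_i)$. In particular, $A_i$ and $B_i$ have the same diagonal for $1\leq i<H$.

Let $X\in\{A,B\}$. By \eqref{shape} we have $X_H=PX_1S$, where $P$ and $S$ are products of copies of $B_1$ and $C_1$ which do not depend on $X$. We consider paths across this product of copies of $B_1$, $C_1$ and $X_1$. It contains the nested central subproducts $X_1,X_2,\dots,X_H$. The \emph{depth} of a path is the largest $i$ such that it is constant across $X_i$, or $0$ if there is no such $i$. For $1\leq i<H$, the constant path at $s$ across $X_i$ has weight $(B_i)_{ss}=(X_i)_{ss}$, so it is optimal.

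Take an $m$-frame of $X_H$. For each of its positions choose an optimal path of greatest possible depth. Since $B_H=PB_1S$, both $P$ and $S$ are nonsingular. By Lemma~\ref{basic}(iii), the chosen paths make in total at most $2m(\rho-1)<H-1$ moves outside $X_1$. So for some $1\leq i<H$, none of them moves in the part of $X_{i+1}$ outside $X_i$.

Restrict the paths to $X_{i+1}=C_i^NB_i^NX_iB_i^{N-1}C_i^NB_i^N$, now viewed as a product of $5N$ factors. They form a bundle with no moves except at $X_i$. Suppose that one of them moves there. By Lemma~\ref{core}(ii), some path of depth less than $i$ can be changed inside $X_{i+1}$ into an optimal path which enters and leaves $X_i$ at the same node. We may make it constant across $X_i$, which increases its depth. This is a contradiction.

Each chosen path therefore uses a diagonal entry of $X_i$. These entries are the same for $A_i$ and $B_i$, and the factors outside $X_i$ do not depend on $X$. Hence $A_H\preceq_mB_H$ and $B_H\preceq_mA_H$.
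\end{proof}

We now remove the nonsingularity hypothesis. The passage to smaller matrices through a factorisation is an idea of Shitov \cite{Shitov}, also used in \cite{IM}.

\begin{lem}\label{step}
If $1\leq m<n$ and $(A,B,C)$ is $m$-admissible in $M_n(\T)$, then $U(A,B,C)\approx_mV(A,B,C)$.
\end{lem}
\begin{proof}
Let $P_k,S_k,S'_k$ be the values of $p_k,q_k,q'_k$, where the empty word has the identity matrix as its value. Given a factorisation $P_k=FG$, put
\[
\hat A=GAS_kF,\qquad \hat B=GBS_kF,\qquad \hat C=GCS'_kF.
\]
This triple is $m$-admissible. We have $A_kF=F\hat A$, and likewise for $B$ and $C$. Hence, for every word $w$,
\begin{equation}\label{compress}
w(A_k,B_k,C_k)\,F=F\,w(\hat A,\hat B,\hat C).
\end{equation}

Suppose first that $P_K$ has factor rank at most $m$. Take $k=K$ and let $F$ have exactly $m$ columns. Since $B_K=FGBS_K$, equation \eqref{compress} gives
\[
U(A,B,C)=F\hat B^N\hat A^NGBS_K,\qquad V(A,B,C)=F\hat A^N\hat B^NGBS_K.
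\]
The result follows from Lemmas~\ref{commute} and \ref{basic}(ii).

Suppose now that $P_K$ has factor rank greater than $m$. By \eqref{shape}, the factor rank of $P_k$ does not increase with $k$. As $K=n(H+1)$, there is $k\leq K-H-1$ such that $P_k$ and $P_{k+H+1}$ have the same factor rank $\rho$, where $m<\rho\leq n$. Write $P_k=FG$ with $F$ having $\rho$ columns. By \eqref{shape} and \eqref{compress},
\[
P_{k+H+1}=F\,p_{H+1}(\hat A,\hat B,\hat C)\,G.
\]
The word $p_{H+1}=\sigma^H(c^Nb^N)p_H$ has $\sigma^H(b)^N$ as a factor, so $(\hat B_H)^N$ has factor rank $\rho$. By Lemma~\ref{rank}, $\hat B_H$ is nonsingular. Lemma~\ref{stable} now gives
\[
A_{k+H}F=F\hat A_H\approx_mF\hat B_H=B_{k+H}F.
\]

The central letter of $\sigma(a)$ and of $\sigma(b)$ is followed by $b$. Moreover $F$ is a left factor of $B_{k+H}$, because it is a left factor of both $B_k$ and $C_k$. So Lemma~\ref{basic}(ii) gives $A_{k+H+1}\approx_mB_{k+H+1}$. The same lemma then gives $A_K\approx_mB_K$, by \eqref{shape}, and finally $B_K^NA_K^NB_K\approx_mA_K^NB_K^NB_K$.
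\end{proof}

\begin{thm}\label{main}
For every $n\geq1$, the two-letter identity $u_n=v_n$ holds in $M_n(\T)$ and fails in $UT_{n+1}(\T)$.
\end{thm}
\begin{proof}
Substitute arbitrary matrices of $M_n(\T)$ for $a$ and $b$, and identify words with their values. By Lemma~\ref{commute}, $u_1\approx_nv_1$. Suppose that $u_j\approx_{n+1-j}v_j$ for some $j<n$. Then $(u_jh_jz_j,v_jh_jz_j,u_jz_j)$ is $(n-j)$-admissible, so $u_{j+1}\approx_{n-j}v_{j+1}$ by Lemma~\ref{step}. By induction $u_n\approx_1v_n$, that is, the two matrices are equal. The second assertion is Theorem~\ref{fails}.
\end{proof}

Since $UT_{n+1}(\T)$ embeds in both $UT_k(\T)$ and $M_k(\T)$ for all $k>n$, we obtain the following.

\begin{cor}
Each of $UT_k(\T)$ and $M_k(\T)$ belongs to $\var M_n(\T)$ if and only if $k\leq n$. In particular,
\[
\var M_1(\T)\subsetneq\var M_2(\T)\subsetneq\var M_3(\T)\subsetneq\cdots.
\]
\end{cor}

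\section{Plactic Monoids}

In this section we fix $n\geq2$ and put $k=\lfloor n/2\rfloor$ and $d=k(n-k)=\lfloor n^2/4\rfloor$. We construct an identity in $n$ letters which holds in $UT_d(\T)$ and fails in $\Pb_n$.

For $k$-element subsets $S,S'$ of $[n]$, write $S\leq S'$ if, for each $i$, the $i$th smallest element of $S$ is at most that of $S'$. We need just one entry of the representation of Johnson and Kambites.

\begin{thm}[{\cite[Section 2]{JK}}]\label{invariant}
For a word $w=w_1\cdots w_l$ over $[n]$, let $\nu(w)$ be the maximum of $|\{t:w_t\in S_t\}|$ over all chains $S_1\leq\dots\leq S_l$ of $k$-element subsets of $[n]$. Then $\nu(w)$ depends only on the element of $\Pb_n$ represented by $w$.
\end{thm}

Take letters $g_1,\dots,g_n$ and let $e=g_ng_{n-1}\cdots g_1$. For $c\in[n-1]$, let $x_c$ be obtained from $e$ by interchanging $g_{c+1}$ and $g_c$. Let $f_{n-2},\dots,f_1,f_0$ be, in this order, the first $n-1$ terms of the sequence $1,n-1,2,n-2,\dots$, so that $f_0=n-k$. For $j\in[k]$ put $r_j=n-1-2(k-j)$. Then
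\begin{equation}\label{hooks}
\{f_0,\dots,f_{r_j-1}\}=\{k-j+1,\dots,n-k+j-1\},\qquad r_1+\dots+r_k=d.
\end{equation}

For $Y\subseteq\{0,\dots,n-2\}$ define the \emph{tile}
\[
F_Y=\xi_{n-2}\cdots\xi_1\xi_0,\qquad\text{where}\qquad
\xi_l=\begin{cases}e^d\,x_{f_l}\,e^d&\text{if }l\in Y,\\ e^d\,e\,e^d&\text{otherwise.}\end{cases}
\]
The middle factor of $\xi_l$ is \emph{site $l$} of the tile. The tile is \emph{full} if $|Y|=n-1$, and \emph{blank} if $Y$ is empty.

Form a sequence of tiles $T_0,\dots,T_q$ in $k$ stages. At stage $j$, write down $d$ copies of a list of all tiles $F_Y$ with $|Y|<r_j$, and then one full tile. Thus $T_q$ is the $k$th full tile. Put $P=2^q$. Let $u$ be the product of $P(3P)^d$ tiles, in places numbered from $1$, which has
\begin{itemize}
\item the tile $T_i$ in place $2^i$, for $0\leq i\leq q$;
\item a full tile in each of the places $2P,3P,\dots,P(3P)^d$;
\item a blank tile in every other place.
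\end{itemize}
The places in the first two items are called \emph{designated}. Let $v$ be obtained from $u$ by making the tile in place $P$ blank.

The next proof rests on the convexity which underlies the description of the identities of $UT_d(\T)$ by tropical polynomials in \cite{DJK}. It also uses the familiar device of transferring loops to a heaviest node, as in \cite{Aird2}.

\begin{lem}\label{holds}
The identity $u=v$ holds in $UT_d(\T)$.
\end{lem}
\begin{proof}
Substitute matrices of $UT_d(\T)$ for the $g_i$. By continuity we may assume that their entries on and above the diagonal are finite. The matrices $e,x_1,\dots,x_{n-1}$ all have the same diagonal, and we regard $u$ and $v$ as products of these. An optimal path moves at most $d-1$ times.

Within each maximal run of factors $e$, we can transfer all the loops of a path to a node of greatest diagonal entry among those it visits in that run. This loses no weight, and the moves then lie among the first $d-1$ and last $d-1$ factors of the run. We may therefore use only optimal paths which move only in designated places, and never at a site holding $e$. For $v$, the resulting paths do not move in place $P$ at all. Hence $v\leq u$ entrywise.

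Conversely, take such a path across $u$. Let $m_1<\dots<m_s$ be the places in which it moves, so $s<d$, and let $\gamma_i$ be its part in place $m_i$. Say that $\gamma_i$ \emph{fits} a designated place if the tile of $u$ there has a factor other than $e$ at each site where $\gamma_i$ moves. A \emph{placement} is an increasing sequence $m'=(m'_1,\dots,m'_s)$ such that each $\gamma_i$ fits $m'_i$. Following $\gamma_i$ in place $m'_i$, and using loops elsewhere, gives a path with the original endpoints whose weight is an affine function of $m'$. If $m'$ avoids $P$, this path has the same weight across $v$. It therefore suffices to write $m=(m_1,\dots,m_s)$ as a convex combination of placements avoiding $P$. We may assume that some $m_i$ equals $P$.

Define a placement $m^-$ by letting $m_i^-$ be the first place after $m_{i-1}^-$ which $\gamma_i$ fits, where $m_0^-=0$. Then $m_i^-\leq m_i$ for all $i$. We claim that $m_s^-<P$. Every part fits a full tile, so $m^-$ never skips one. The $h$th part to be placed among the $d$ identical lists of stage $j$ lies in one of the first $h$ lists. A part with fewer than $r_j$ moves fits a tile in each of these lists. So a part placed on the $j$th full tile has at least $r_j$ moves. By \eqref{hooks}, reaching place $P$ would require $d$ moves, which proves the claim.

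As $s<d$, there is a number $X=P(3P)^h$ with $0\leq h<d$ such that no $m_i$ lies in $(X,3PX]$. Let $b$ be the last index with $m_b\leq X$. Let $a$ be the last index with $m_a^-=m_a$, or $0$ if there is none. The claim gives $a<b$. Put $\delta_i=m_i-m_i^->0$ for $a<i\leq b$, and $\delta_i=0$ otherwise. Then $m-\delta$ is a placement avoiding $P$.

For $a+1<i\leq b$ we have $m_i-m_{i-1}\geq m_i^-$. Indeed, if $m_i\leq P$ then $m_{i-1}$ and $m_i^-$ are both at most $m_i/2$, and if $m_i>P$ then $m_i-m_{i-1}\geq P$. Hence $\delta_i\geq m_{i-1}>\delta_{i-1}$.

Let $y=m+2P\delta$. The coordinates $y_i$ with $a<i\leq b$ lie in $[2P,3PX]$, and each exceeds the one before it in this range by more than $2P$. Rounding each of them up or down to a multiple of $P$ therefore gives a placement avoiding $P$, and $y$ is a convex combination of these placements. Since $m$ lies on the segment from $m-\delta$ to $y$, the proof is complete.
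\end{proof}

Regard $u$ and $v$ as words of a common length $T$ in $e,x_1,\dots,x_{n-1}$. A \emph{schedule} for either word is a sequence of $k$-element sets
\[
S_0=[k],\quad S_1,\quad\dots,\quad S_T=\{n-k+1,\dots,n\}
\]
with the following property. For each $t$, either $S_t=S_{t-1}$, or the $t$th factor is some $x_c$ and $S_t$ is obtained from $S_{t-1}$ by replacing $c$ with $c+1$. In the second case there is a \emph{step of colour $c$} at time $t$.

Once a set $S$ has been reached, the number of steps of colour $c$ still to come is $|S\cap[c]|$ if $c\leq n-k$, and $|\{c+1,\dots,n\}\setminus S|$ if $c\geq n-k$. Initially this number is $\min(c,n-c)$. So by \eqref{hooks} there is one step of colour $f_l$ for each $j$ with $r_j>l$. Denote the times of these steps by $t_{j,l}$, increasing with $j$. The same formulae show that no colour ever has more steps to come than $f_0=n-k$. Hence
\begin{equation}\label{order}
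t_{j,l}<t_{j,0}\qquad(1\leq l<r_j).
\end{equation}

The \emph{standard schedule} for $u$ has $t_{j,l}$ at site $l$ of the $j$th full tile. This is a schedule, because its steps in that tile take
\[
[k-j+1]\cup\{n-k+1,\dots,n-k+j-1\}\quad\text{to}\quad[k-j]\cup\{n-k+1,\dots,n-k+j\}.
\]
Indeed, the colours below $n-k$ raise the element $k-j+1$ to $n-k$, those above $n-k$ shift the upper interval by one, and colour $n-k$ comes last. In the same way, the first $k$ full tiles of $v$ give a schedule for $v$.

For a schedule and for $l\in[n-1]$, put
\[
\kappa_l=\sum_{j:\,r_j>l}(t_{j,0}-t_{j,l})+\sum_{j:\,r_j\leq l}t_{j,0}.
\]

\begin{lem}\label{unique}
The standard schedule is the unique schedule for $u$ which minimises $(\kappa_1,\dots,\kappa_{n-1})$ lexicographically.
\end{lem}
\begin{proof}
Take a minimising schedule. We show by induction on $l$ that each summand of $\kappa_l$ has its standard value. Assume this for all smaller indices. Then $\kappa_l$ is at most its standard value, so it suffices to show that no summand is below its standard value. All steps occur at sites, and the sites of $u$ are equally spaced.

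If $r_j<l$, the summand already occurs in $\kappa_{l-1}$. If $r_j\geq l$, then by induction $t_{j,1},\dots,t_{j,l-1}$ are the $l-1$ sites immediately before $t_{j,0}$. When $r_j>l$, it follows from \eqref{order} that $t_{j,l}$ is at least $l$ sites before $t_{j,0}$, as required. When $r_j=l$, it follows that $t_{j,0}$ is site $0$ of a tile $F_Y$ with $|Y|\geq r_j$. If $j>1$, then $t_{j-1,0}$ is standard by induction, so this tile comes after the $(j-1)$th full tile. The earliest possible such tile is the $j$th full tile, again as required.

The summands determine all the times $t_{j,l}$, so the schedule is standard.
\end{proof}

\begin{lem}\label{placfails}
The identity $u=v$ fails in $\Pb_n$.
\end{lem}
\begin{proof}
For a positive integer $R$, choose integers $\pi_1,\dots,\pi_n$ with
\[
\pi_{f_0+1}-\pi_{f_0}=\sum_{l=1}^{n-1}R^{n-1-l},\qquad \pi_{f_l+1}-\pi_{f_l}=-R^{n-1-l}\quad(1\leq l\leq n-2).
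\]
The \emph{cost} of a schedule is the sum of $(\pi_{c+1}-\pi_c)t$ over its steps, where $c$ is the colour and $t$ the time. It equals $\sum_lR^{n-1-l}\kappa_l$. By Lemma~\ref{unique}, we can fix $R$ so large that the standard schedule is the unique schedule of least cost for $u$. Every schedule for $v$ is a non-standard schedule for $u$. So the least cost for $v$ exceeds the least cost for $u$.

Substitute for each $g_i$ the word consisting of $L+\pi_i$ copies of $i$, where $L$ is a large integer. In computing $\nu$, we may take the chain to be constant on the image of each occurrence of a letter $g_i$. Say that this occurrence is \emph{collected} if the corresponding set contains $i$, and let its \emph{row} be the rank of $i$ in that set. Then $\nu$ is the maximum, over all chains, of the sum of $L+\pi_i$ over the collected occurrences.

If $g_i$ is collected before $g_{i'}$ and $i'<i$, then $g_{i'}$ has a smaller row than $g_i$. So the letters collected in a factor $e$ or $x_c$ have distinct rows, except that $g_c$ and $g_{c+1}$ may share a row in $x_c$. When they do, the sum of the elements of the set increases between these two letters. This sum can increase by at most $k(n-k)=d$ in all. Hence at most $kT+d$ occurrences are collected.

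If equality holds, the chain runs from $[k]$ to $\{n-k+1,\dots,n\}$, and changes only by replacing $c$ with $c+1$ between the letters $g_c$ and $g_{c+1}$ of a factor $x_c$. It therefore comes from a schedule. Conversely, every schedule gives a chain of this kind. In the $t$th factor that chain collects $g_i$ for each $i\in S_t$, and also $g_c$ if there is a step of colour $c$ at time $t$. Its total is
\[
L(kT+d)+T\sum_{i=1}^k\pi_i+\sum_{\text{steps}}\bigl(\pi_c+(\pi_{c+1}-\pi_c)(T+1-t)\bigr).
\]
All schedules have the same number of steps of each colour, so this is a constant minus the cost, with the same constant for $u$ and $v$. Both words have schedules, so for large $L$ the maximum defining $\nu$ is attained by a schedule of least cost. The images of $u$ and $v$ thus have different values of $\nu$, and Theorem~\ref{invariant} completes the proof.
\end{proof}

\begin{thm}\label{plactic}
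For $n\geq2$ and $m\geq1$, the plactic monoid $\Pb_n$ belongs to $\var UT_m(\T)$ if and only if $m\geq\lfloor n^2/4\rfloor+1$.
\end{thm}
\begin{proof}
Sufficiency is the second inclusion of \eqref{JKbounds}, due to Johnson and Kambites. If $m\leq d$, then $u=v$ holds in $UT_m(\T)$ by Lemma~\ref{holds}, and fails in $\Pb_n$ by Lemma~\ref{placfails}.
\end{proof}

\begin{cor}
If $n\geq4$, then $\var UT_n(\T)\subsetneq\var\Pb_n$, and there is no $m$ with $\var\Pb_n=\var UT_m(\T)$.
\end{cor}
\begin{proof}
We have $n\leq\lfloor n^2/4\rfloor$, so Theorem~\ref{plactic} shows that the first inclusion of \eqref{JKbounds} is strict. It also shows that $\var\Pb_n=\var UT_m(\T)$ would force $m\geq n+1$. This is impossible by Aird's theorem \cite{Aird2} that $UT_{n+1}(\T)\notin\var\Pb_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aird} T.~Aird, \emph{Identities of tropical matrices and plactic monoids}, arXiv:2103.01704.

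\bibitem{Aird2} T.~Aird, \emph{Semigroup identities and varieties of plactic monoids}, arXiv:2304.12131.

\bibitem{Cain} A.~J.~Cain, G.~Klein, {\L}.~Kubat, A.~Malheiro and J.~Okni\'nski, \emph{A note on identities in plactic monoids and monoids of upper-triangular tropical matrices}, arXiv:1705.04596.

\bibitem{DJK} L.~Daviaud, M.~Johnson and M.~Kambites, \emph{Identities in upper triangular tropical matrix semigroups and the bicyclic monoid}, arXiv:1612.04219.

\bibitem{Tri} Z.~Izhakian, \emph{Semigroup identities in the monoid of triangular tropical matrices}, arXiv:1305.3903.

\bibitem{Cloak} Z.~Izhakian, \emph{Tropical plactic algebra, the cloaktic monoid, and semigroup representations}, arXiv:1701.05156.

\bibitem{IMar} Z.~Izhakian and S.~Margolis, \emph{Semigroup identities in the monoid of two-by-two tropical matrices}, arXiv:0902.1174.

\bibitem{IM} Z.~Izhakian and G.~Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, arXiv:1806.11028.

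\bibitem{JY} J.~Jiao and M.~Yue, \emph{The finite basis problem and subvariety intervals for max-plus matrix semirings}, arXiv:2610.20257.

\bibitem{JK} M.~Johnson and M.~Kambites, \emph{Tropical representations and identities of plactic monoids}, Trans. Amer. Math. Soc. \textbf{374} (2021), 4423--4447.

\bibitem{Okn} J.~Okni\'nski, \emph{Identities of the semigroup of upper triangular tropical matrices}, Comm. Algebra \textbf{43} (2015), 4422--4426.

\bibitem{Shitov} Y.~Shitov, \emph{A semigroup identity for tropical $3\times3$ matrices}, arXiv:1406.2601.

\end{thebibliography}

\end{document}
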